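\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[table]{xcolor}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\Shift}{\mathsf{SHIFT}}
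\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\codim}{codim}

\title{Superlinear Overhead for Distributed Matrix \\
Multiplication and the Rank of Rectangular Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
To outsource a matrix product, a user can cut the two factors into $K\times M$ and $M\times L$ blocks and ask each server for one product of encoded blocks. At least $KL$ servers are needed, and we call the excess the overhead. For $M=1$, $K=L=n$, and security against $n$ servers, Byrne, D'Oliveira, and Tait showed that the best degree table has overhead $(3+o(1))n^{4/3}$. We show that cutting the inner dimension forces a superlinear overhead on every linear scheme over every field, even without security. Equivalently, we prove that the tensor rank of multiplying an $n\times M$ matrix by an $M\times n$ matrix is at least $n^2+\Omega(n^{5/4})$ for $M\ge2$, at least $n^2+\Omega(M^{2/3}n^{4/3})$ for $M\ge3$, and at least $n^2+\Omega(M^{7/11}n^{15/11})$ for $M\ge5$. For fixed $M$, this rank has been known since 1976 to be $n^2+o(n^2)$, while the previous lower bounds had the form $n^2+O(n)$. The proofs use the additive combinatorics of products of linear codes.
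\end{abstract}

\section{Introduction}
\label{sec:introduction}

In secure distributed matrix multiplication (SDMM), the product of two matrices $A$ and $B$ over a field $\F$ is computed by $N$ servers, no $T$ of which may learn anything about the factors. The central problem is to find the smallest number of responses from which $AB$ can be decoded. This number is the recovery threshold.

We work with the general grid partitioning. The matrix $A$ is cut into blocks $A_{kj}$ and the matrix $B$ into blocks $B_{j\ell}$, where $k\in[K]$, $j\in[M]$, and $\ell\in[L]$. The user wants the $KL$ sums $\sum_jA_{kj}B_{j\ell}$. In a linear scheme~\cite{MH}, server $i$ receives
\begin{align*}
\widetilde A_i&=\sum_{k,j}a_{kj}(i)A_{kj}+\sum_{s}c_s(i)P_s,\\
\widetilde B_i&=\sum_{j,\ell}b_{j\ell}(i)B_{j\ell}+\sum_{s}d_s(i)Q_s,
\end{align*}
where $P_s$ and $Q_s$ are random masks and $a_{kj},b_{j\ell},c_s,d_s$ are fixed vectors in $\F^N$. It returns $\widetilde A_i\widetilde B_i$. Each block of $AB$ must be a fixed linear combination of the responses, for all values of the inputs and masks. Polynomial codes, root-of-unity codes, and algebraic geometry codes all have this form.

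The case $M=1$ is the outer-product partitioning. Increasing $M$ divides the upload to each server by $M$ and leaves the size of its response unchanged. We ask how many additional servers this costs. Since there are $KL$ outputs, the quantity to study is the \emph{overhead} $N-KL$.

For $M=1$, the overhead is due only to security. Byrne, D'Oliveira, and Tait~\cite{BDT} proved that when $K=L=T=n$, the smallest overhead of a degree table is $3n^{4/3}+O(n^{7/6})$. For $M\ge2$, there is an overhead even when $T=0$. The smallest number of servers is then the tensor rank $R(K,M,L)$, the number of multiplications needed by a bilinear algorithm for a $K\times M$ by $M\times L$ product. Brockett and Dobkin~\cite{BD} proved that $R(n,M,n)=n^2+o(n^2)$ for every fixed $M$. The known lower bounds leave open the possibility that the overhead is only $O(n)$.

In this paper, we rule out that possibility for every $M\ge2$. Our starting point, shown in Fig.~\ref{fig:table}, is that blocks with different inner indices interfere with one another in the same way as data and masks do in a secure scheme.

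\begin{figure}[!t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|ccc}
 & $\cB_1$ & \cellcolor{blue!25}$\cB_2$ & $\cB_3$\\
\hline
$\cA_1$ & \cellcolor{red!25}$\cA_1\cB_1$ & \cellcolor{black!12}$\cA_1\cB_2$ & $\cA_1\cB_3$\\
$\cA_2$ & $\cA_2\cB_1$ & \cellcolor{red!25}$\cA_2\cB_2$ & $\cA_2\cB_3$\\
\cellcolor{green!25}$\cA_3$ & \cellcolor{black!12}$\cA_3\cB_1$ & \cellcolor{black!12}$\cA_3\cB_2$ & \cellcolor{red!25}$\cA_3\cB_3$\\
\hline
\end{tabular}
\caption{Coordinatewise products of the codes $\cA_j=\spn\{a_{kj}:k\in[K]\}$ and $\cB_j=\spn\{b_{j\ell}:\ell\in[L]\}$ for $M=3$. Each red space has dimension $KL$. All other spaces lie in one space whose dimension is the overhead. Relative to $\cA_1\cB_1$, the green and blue codes behave as masks, and the grey cells are the three interference blocks of a degree table.}
\label{fig:table}
\end{figure}

\subsection{Related Work}
\label{sec:related-work}

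SDMM was formulated in~\cite{CT}. Degree tables for the outer-product partitioning were developed in~\cite{GASP,DT,CAT,BDT} and carried over to grid partitionings in~\cite{Grid}. Makkonen and Hollanti~\cite{MH} defined the class of linear schemes and proved $N\ge KL+M\max\{K,L\}+2T-1$ when the masks form MDS codes. Converses for $M=1$ without this hypothesis appear in~\cite{FT}. Tensor rank governs the recovery threshold up to a factor of two without security~\cite{YMA}, and $2R(K,M,L)+2T-1$ servers suffice with security~\cite{YA}, in both cases over large fields.

The study of $R(K,2,L)$ goes back to Hopcroft and Kerr~\cite{HK}. Upper bounds for larger inner dimensions are given in~\cite{BD,Cop,Thin}. Lower bounds have been obtained by substitution~\cite{Bla}, by Koszul flattenings~\cite{Lan}, and by border apolarity~\cite{CHL}, with recent progress for $M=2$ in~\cite{Yang,TPSR}. In particular, Yang~\cite{Yang} proves $R(n,2,n)\ge n^2+3n-3$ for $n\ge4$. To our knowledge, no earlier bound that is valid over all fields exceeds $KL+KM+LM$, the total number of inputs and outputs.

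We borrow several ideas. The pattern of three small interference blocks around one large block is the one analyzed for sets of integers in~\cite[Theorems~3 and~4]{BDT}. A bound with the same exponents as our Theorem~\ref{thm:three} was proved by Alon, Moitra, and Sudakov~\cite{AMS} for the number of edges missing from a bipartite graph that decomposes into induced matchings. Lemma~\ref{lem:absorb} is a variant of the lemma of Petridis~\cite{Pet}, which Lecouvey~\cite{Lec} transferred to subspaces of algebras. Lemma~\ref{lem:cover} is modeled on Ruzsa's covering lemma~\cite{TV} and rests on an argument of Flanders~\cite{Fla}. We prove both lemmas in the form that we need.

\subsection{Main Contributions}
\label{sec:contributions}

The following results hold over every field, for every linear scheme, and for every $T\ge0$.

\begin{itemize}
\item For $M\ge3$, the overhead is at least $\frac18(KLM)^{2/3}$.

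\item For $M\ge5$, the overhead is at least $\frac1{70}(K^8L^7M^7)^{1/11}$. When $K=L=n$, this is polynomially larger than the overhead needed for security against $n$ servers under the outer-product partitioning.

\item For $M\ge2$, the overhead is at least $\frac16K^{1-1/d^2}L^{1/d}$ for every integer $d\ge2$. It is therefore superlinear whenever $K$ and $L$ are polynomially related. In particular, $R(n,2,n)\ge n^2+\frac16n^{5/4}$.
\end{itemize}

\section{Two Motivating Examples}
\label{sec:examples}

Two examples with $K=L=n$ explain the two mechanisms behind these bounds. They are not used in the proofs. Vectors in $\F^N$ are multiplied coordinatewise, and the product $\cP\cQ$ of two subspaces is the span of the products of their elements.

\subsection{Three Inner Blocks}

The decoder must cancel $A_{kj}B_{j'\ell}$ whenever $j\ne j'$. Thus, the three grey spaces in Fig.~\ref{fig:table} lie in the kernel of the decoder, whose dimension is the overhead. On the other hand, $\cA_1\cB_1$ has dimension $n^2$.

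Suppose that $\cA_1$, $\cB_1$, $\cA_3$, and $\cB_2$ are spanned by evaluations of monomials, with exponent sets $E_1$, $E_2$, $E_3$, and $E_4$, and that the monomials in their products remain independent after evaluation. Then $|E_1+E_2|=n^2$, and the overhead is at least
\[
|(E_1+E_4)\cup(E_3+E_2)\cup(E_3+E_4)|.
\]
By~\cite[Theorem~4]{BDT}, this is at least $(3-o(1))n^{4/3}$, although the scheme has no masks.

General codes have no exponents to count, and we use dimension inequalities in their place. With five inner blocks we can do better, by letting the products $\cA_1\cA_2$ and $\cB_4\cB_5$ act as masks for $\cA_3\cB_3$.

\subsection{Two Inner Blocks}

For $M=2$, small off-diagonal spaces are no obstruction. Take $a_{k1}=x^k$, $b_{2\ell}=x^\ell$, $a_{k2}=y^k$, and $b_{1\ell}=y^\ell$. The two diagonal spaces have dimension $n^2$, and the two off-diagonal spaces have dimension $2n-1$. This choice fails only because the coefficient of $x^ky^\ell$ is $A_{k1}B_{1\ell}+A_{\ell2}B_{2k}$, in which the second term has its indices exchanged.

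A proof must therefore use the fact that the decoder also cancels the differences $a_{k1}b_{1\ell}-a_{k2}b_{2\ell}$. If $\eps^2=0$, then
\begin{multline}
\label{eq:dual}
(a_{k1}-\eps a_{k2})(b_{2\ell}+\eps b_{1\ell})\\
=a_{k1}b_{2\ell}+\eps(a_{k1}b_{1\ell}-a_{k2}b_{2\ell}),
\end{multline}
and the decoder cancels both coefficients. We may thus regard $b_{1\ell}$ as a derivative of $b_{2\ell}$. A small overhead forces the vectors $b_{2\ell}$ to be rational functions of low degree in a few elements of $\cB_2$. Differentiating these expressions shows that $\cA_1\cB_1$ cannot have dimension $n^2$.

\section{Main Results}
\label{sec:main-results}

This section states the bounds, and Section~\ref{sec:proofs} proves them. Throughout, $\F$ is an arbitrary field, $K$, $M$, and $L$ are positive integers, and $E_{k\ell}$ is the $K\times L$ matrix with a single entry $1$ in position $(k,\ell)$.

\subsection{Linear Schemes and Tensor Rank}

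\begin{definition}
\label{def:rank}
The rank $R(K,M,L)$ is the least $N$ for which there are vectors $a_{kj},b_{j\ell}\in\F^N$ and a linear map $\pi:\F^N\to\F^{K\times L}$ such that, for all $k,j,j',\ell$,
\begin{equation}
\label{eq:decode}
\pi(a_{kj}b_{j'\ell})=
\begin{cases}
E_{k\ell}&\text{if }j=j',\\
0&\text{if }j\ne j'.
\end{cases}
\end{equation}
\end{definition}

This is the usual tensor rank of matrix multiplication, with one coordinate for each multiplication. It is symmetric in $K$ and $L$. The following observation is standard.

\begin{proposition}
\label{prop:rank}
For every $T\ge0$, a linear scheme with partitioning parameters $K,M,L$ cannot decode from fewer than $R(K,M,L)$ responses.
\end{proposition}

To see this, keep only the responding servers, let $\pi$ be the decoding map, and set the masks to zero. Setting all blocks except $A_{kj}$ and $B_{j'\ell}$ to zero gives~\eqref{eq:decode}. It is therefore enough to bound the rank.

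\subsection{Three or More Inner Blocks}

Our first theorem extends the first example to arbitrary codes and accounts for the growth of $M$.

\begin{theorem}
\label{thm:three}
If $M\ge3$, then
\[
R(K,M,L)\ge KL+\tfrac18(KLM)^{2/3}.
\]
\end{theorem}

Using products of two codes as masks raises the exponent.

\begin{theorem}
\label{thm:five}
If $M\ge5$, then
\[
R(K,M,L)\ge KL+\tfrac1{70}\bigl(K^8L^7M^7\bigr)^{1/11}.
\]
\end{theorem}

\subsection{Every Nontrivial Inner Partitioning}

The mechanism of the second example covers $M=2$. It also applies when $K$ is a large power of $L$, where the two previous theorems give nothing beyond a linear bound.

\begin{theorem}
\label{thm:two}
If $M\ge2$, then for every integer $d\ge2$,
\[
R(K,M,L)\ge KL+\tfrac16K^{1-1/d^2}L^{1/d}.
\]
\end{theorem}

Taking $d=2c$ gives the following consequence.

\begin{corollary}
\label{cor:unbalanced}
If $M\ge2$ and $K\le L^c$ for a positive integer $c$, then $R(K,M,L)\ge KL+\frac16KL^{1/(4c)}$.
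\end{corollary}

\subsection{The Balanced Regime}

Setting $K=L=n$ and $d=2$ in Theorems~\ref{thm:three}--\ref{thm:two}, we obtain the bounds announced in the abstract.

\begin{theorem}
\label{thm:balanced}
Let $K=L=n$ and $T\ge0$. The rank $R(n,M,n)$, and hence the recovery threshold of every linear scheme, is at least
\[
n^2+
\begin{cases}
\frac16\,n^{5/4}&\text{if }M\ge2,\\[2pt]
\frac18\,M^{2/3}n^{4/3}&\text{if }M\ge3,\\[2pt]
\frac1{70}\,M^{7/11}n^{15/11}&\text{if }M\ge5.
\end{cases}
\]
\end{theorem}

Over large fields, the $\Shift$ construction has overhead $3n^{4/3}+O(n)$ for $M=1$ and $T=n$~\cite[Corollary~3]{BDT}. Thus, cutting the inner dimension into five parts costs more than security against $n$ servers, by a factor of $\Omega(n^{1/33})$.

Whenever $2\le M=o(n)$, the overhead in Theorem~\ref{thm:balanced} exceeds the number $2Mn$ of inputs by an unbounded factor. Two kinds of argument cannot prove such a statement. First, Winograd's identity~\cite{Win} computes an $n\times2$ by $2\times n$ product of matrices with commuting entries using $n^2+2n$ multiplications. A proof for $M=2$ must therefore use bilinearity. Second, consider the commutative algebra with basis $1,a_{kj},b_{j\ell},w_{k\ell}$, in which $a_{kj}b_{j\ell}=w_{k\ell}$ and all other products of basis elements different from $1$ vanish. It satisfies~\eqref{eq:decode} with $\pi(w_{k\ell})=E_{k\ell}$ and has dimension $KL+KM+LM+1$. A proof must therefore use more about $\F^N$ than that it is a commutative algebra. Ours restrict codes to subsets of the servers.

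We do not determine the true exponent of the overhead, and we do not claim that any of our exponents is optimal. We have also not optimized the constants, so the bounds improve on earlier ones only for large $n$.

\section{Proofs of the Main Results}
\label{sec:proofs}

Extending the field cannot increase the rank, so we assume that $\F$ is infinite. Fix a solution of~\eqref{eq:decode} with $N=R(K,M,L)$. The map $\pi$ is onto, so $\cX=\ker\pi$ has dimension
\[
m=N-KL.
\]
For $J\subseteq[M]$, let $\cA_J$ be the span of the $a_{kj}$ with $j\in J$, and define $\cB_J$ similarly. By~\eqref{eq:decode}, the vectors $a_{kj}$ are linearly independent, as are the vectors $b_{j\ell}$, and
\begin{equation}
\label{eq:cross}
\dim(\cA_J\cB_{J'})\le m\quad\text{whenever }J\cap J'=\varnothing.
\end{equation}

For a subspace $\cP\subseteq\F^N$, write $\codim\cP=N-\dim\cP$, and let $\cP|_\Omega$ be its projection to the coordinates in $\Omega\subseteq[N]$. Let $Z(\cP)$ be the set of coordinates at which every vector of $\cP$ vanishes, and put $z(\cP)=|Z(\cP)|$. Since $\F$ is infinite, some vector of $\cP$ is nonzero at every coordinate outside $Z(\cP)$. Multiplying by it shows that, for every subspace $\cQ$,
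\begin{equation}
\label{eq:support}
\begin{aligned}
\dim(\cP\cQ)|_\Omega&\ge\dim\cQ|_{\Omega\setminus Z(\cP)}\\
&\ge|\Omega|-z(\cP)-\codim\cQ.
\end{aligned}
\end{equation}

\subsection{Three Lemmas}

We begin with a standard linear bound.

\begin{lemma}
\label{lem:linear}
We have $m\ge(M-1)\max\{K,L\}$.
\end{lemma}

\begin{proof}
At each coordinate, some $b_{j\ell}$ is nonzero, since otherwise that coordinate could be deleted. Hence there are $\xi\in\F^M$ and $\eta\in\F^L$ such that $b=\sum\xi_j\eta_\ell b_{j\ell}$ has no zero coordinate. The vectors $a=\sum\gamma_{kj}a_{kj}$ that satisfy $\sum_j\gamma_{kj}\xi_j=0$ for every $k$ form a space of dimension at least $(M-1)K$. Multiplication by $b$ embeds this space in $\cX$. The bound with $L$ is symmetric.
\end{proof}

The next lemma says that large subspaces of $\cA_J$ and $\cB_J$ are spread over most of the servers.

\begin{lemma}
\label{lem:spread}
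Let $|J|=t\ge1$. Let $\cP\subseteq\cA_J$ and $\cQ\subseteq\cB_J$ satisfy $\dim(\cA_J/\cP)\le\rho$ and $\dim(\cB_J/\cQ)\le\sigma$. Then
\[
\codim(\cP\cQ)\le m+\frac{L\rho+K\sigma}{t}.
\]
Moreover, $z(\cP)\le m+L\rho/t$ and $z(\cQ)\le m+K\sigma/t$.
\end{lemma}

\begin{proof}
Identify $\cA_J$ with the $K\times t$ matrices and $\cB_J$ with the $t\times L$ matrices, so that $\pi(pq)$ is the matrix product of $p$ and $q$. For $j\in[t]$, let $U_j$ be the space of $j$th columns of those $p\in\cP$ whose columns after the $j$th are zero. Let $V_j$ be the space of $j$th rows of those $q\in\cQ$ whose rows before the $j$th are zero. Then $\sum_j\dim U_j=\dim\cP$ and $\sum_j\dim V_j=\dim\cQ$.

For such $p$ and $q$, the matrix product is the $j$th column of $p$ times the $j$th row of $q$. Thus $\pi(\cP\cQ)\supseteq U_j\otimes V_j$, and
\[
\dim(\cP\cQ)\ge KL-L(K-\dim U_j)-K(L-\dim V_j).
\]
Averaging over $j$ proves the first inequality. The second follows from $z(\cP)\le\codim(\cP\cB_J)$, and the third is symmetric.
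\end{proof}

\begin{definition}
Let $\cD$ and $\cQ$ be subspaces of a finite-dimensional commutative $\F$-algebra. We say that $\cD$ \emph{absorbs $\cQ$ at cost $\theta$} if
\[
\dim(\cD\cQ\cS)\le\theta\dim(\cD\cS)
\]
for every subspace $\cS$ of the algebra.
\end{definition}

\begin{lemma}
\label{lem:absorb}
Let $\cP$ and $\cQ$ be subspaces of a finite-dimensional commutative $\F$-algebra, and let $\theta>0$. There is a subspace $\cD\subseteq\cP$ that absorbs $\cQ$ at cost $\theta$ and satisfies
\[
\dim(\cP/\cD)\le\dim(\cP\cQ)/\theta.
\]
\end{lemma}

\begin{proof}
Choose $\cD\subseteq\cP$ to maximize $\theta\dim\cD-\dim(\cD\cQ)$. Comparison with $\cP$ gives $\theta\dim\cD\ge\theta\dim\cP-\dim(\cP\cQ)$, which is the stated inequality. Comparison with a subspace $\cE\subseteq\cD$ gives
\begin{equation}
\label{eq:maximal}
\dim(\cD\cQ/\cE\cQ)\le\theta\dim(\cD/\cE).
\end{equation}

We prove absorption by induction on $\dim\cS$, the case $\cS=0$ being trivial. Write $\cS=\cS_0\oplus\F s$, and let $\cE=\{x\in\cD:xs\in\cD\cS_0\}$. Then
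\[
\dim(\cD\cS)-\dim(\cD\cS_0)=\dim(\cD/\cE).
\]
Since $\cE\cQ s\subseteq\cD\cQ\cS_0$, we also have
\[
\dim(\cD\cQ\cS)-\dim(\cD\cQ\cS_0)\le\dim(\cD\cQ/\cE\cQ).
\]
By~\eqref{eq:maximal}, the second increment is at most $\theta$ times the first. This completes the induction.
\end{proof}

\subsection{Three Inner Blocks}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $t=\lfloor(M-1)/2\rfloor\ge M/4$. Choose disjoint sets $J_1,J_2,J_3\subseteq[M]$ of sizes $1,t,t$, and write $\cU_s=\cA_{J_s}$ and $\cV_s=\cB_{J_s}$. Put $\alpha=3m/(tL)$ and $\beta=3m/(tK)$.

By~\eqref{eq:cross} and Lemma~\ref{lem:absorb}, some $\cD\subseteq\cV_2$ with $\dim(\cV_2/\cD)\le tL/3$ absorbs $\cU_1$ at cost $\alpha$. Likewise, some $\cC\subseteq\cU_3$ with $\dim(\cU_3/\cC)\le tK/3$ absorbs $\cV_1$ at cost $\beta$. Therefore,
\[
\dim(\cC\cD\cU_1\cV_1)\le\alpha\beta\dim(\cC\cD)\le\frac{9m^3}{t^2KL}.
\]

By Lemma~\ref{lem:spread}, both $z(\cC)$ and $z(\cD)$ are at most $m+KL/3$, and $\codim(\cU_1\cV_1)\le m$. Since $Z(\cC\cD)=Z(\cC)\cup Z(\cD)$, inequality~\eqref{eq:support} with $\Omega=[N]$ gives
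\[
\dim(\cC\cD\cU_1\cV_1)\ge KL/3-2m.
\]
Lemma~\ref{lem:linear} gives $m^2\ge4t^2KL$, so $2m\le m^3/(2t^2KL)$. Combining these estimates, we find
\[
m^3\ge\frac{2(tKL)^2}{57}\ge\frac{(KLM)^2}{456}.
\]
The theorem follows because $456<8^3$.
\end{proof}

\subsection{Five Inner Blocks}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Put $\Lambda=KL/14$. If $m>\Lambda$, then Lemma~\ref{lem:linear} gives
\[
(14m)^{11}\ge(KL)^4(MK)^4(ML)^3=K^8L^7M^7,
\]
which is enough. We may thus assume that $m\le\Lambda$.

Let $t=\lfloor M/5\rfloor\ge M/9$. Choose disjoint sets $J_1,\ldots,J_5\subseteq[M]$ of size $t$, and write $\cU_s=\cA_{J_s}$ and $\cV_s=\cB_{J_s}$. Put
\[
\alpha=\frac{Km}{t\Lambda},\qquad\beta=\frac{Lm}{t\Lambda}.
\]
With this choice, losing $m/\beta$ dimensions of some $\cU_s$, or $m/\alpha$ dimensions of some $\cV_s$, adds $\Lambda$ to the bounds of Lemma~\ref{lem:spread}.

We first bound some triple products. By~\eqref{eq:cross} and Lemma~\ref{lem:absorb}, for $s=1,2,3$ there is $\cU_s^*\subseteq\cU_s$ with $\dim(\cU_s/\cU_s^*)\le m/\beta$ that absorbs $\cV_4$ at cost $\beta$. There is also $\cV_3^*\subseteq\cV_3$ with $\dim(\cV_3/\cV_3^*)\le m/\alpha$ that absorbs $\cU_1$ at cost $\alpha$. Using~\eqref{eq:cross} again, we obtain
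\begin{align}
\dim(\cU_s^*\cV_4\cV_5)&\le\beta m\qquad(s=1,2,3),\label{eq:triple1}\\
\dim(\cU_1\cU_2\cV_3^*)&\le\alpha m.\label{eq:triple2}
\end{align}
Next, we show that the intended masks $\cV_4\cV_5$ and $\cU_1^*\cU_2^*$ have large dimension on every large set of servers.

\begin{claim}
\label{claim:masks}
For every $\Omega\subseteq[N]$,
\begin{align*}
|\Omega|&\le3\Lambda+\alpha\dim(\cV_4\cV_5)|_\Omega,\\
|\Omega|&\le5\Lambda+\beta\dim(\cU_1^*\cU_2^*)|_\Omega.
\end{align*}
\end{claim}

\begin{proof}
Let $\mathbf 1_\Omega$ be the indicator vector of $\Omega$. Choose $\cV_4^\circ\subseteq\cV_4$ with $\dim(\cV_4/\cV_4^\circ)\le m/\alpha$ that absorbs $\cU_5$ at cost $\alpha$. Taking $\cS=\mathbf 1_\Omega\cV_5$ gives
\[
\dim(\cV_4^\circ\cU_5\cV_5)|_\Omega\le\alpha\dim(\cV_4\cV_5)|_\Omega.
\]
By Lemma~\ref{lem:spread}, $z(\cV_4^\circ)\le2\Lambda$ and $\codim(\cU_5\cV_5)\le\Lambda$. By~\eqref{eq:support}, the left side is at least $|\Omega|-3\Lambda$.

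For the second inequality, choose $\cU_1^\circ\subseteq\cU_1^*$ with $\dim(\cU_1^*/\cU_1^\circ)\le m/\beta$ that absorbs $\cV_2$ at cost $\beta$. Taking $\cS=\mathbf 1_\Omega\cU_2^*$ gives
\[
\dim(\cU_1^\circ\cU_2^*\cV_2)|_\Omega\le\beta\dim(\cU_1^*\cU_2^*)|_\Omega.
\]
Here $\dim(\cU_1/\cU_1^\circ)\le2m/\beta$, so $z(\cU_1^\circ)\le3\Lambda$. Also, $\codim(\cU_2^*\cV_2)\le2\Lambda$. The left side is therefore at least $|\Omega|-5\Lambda$.
\end{proof}

Put $\theta=2\alpha\beta m/\Lambda$ and $\cQ=\cU_1^*+\cU_3^*$. By~\eqref{eq:triple1}, $\dim(\cV_4\cV_5\cQ)\le2\beta m$. Lemma~\ref{lem:absorb} gives $\cD\subseteq\cV_4\cV_5$ that absorbs $\cQ$ at cost $\theta$, with $\dim(\cV_4\cV_5/\cD)\le\Lambda/\alpha$. Since $\cD$ vanishes on $Z(\cD)$, we have $\dim(\cV_4\cV_5)|_{Z(\cD)}\le\Lambda/\alpha$. Claim~\ref{claim:masks} now gives $z(\cD)\le4\Lambda$.

In the same way,~\eqref{eq:triple2} gives $\cC\subseteq\cU_1^*\cU_2^*$ that absorbs $\cV_3^*$ at cost $\theta$, with $\dim(\cU_1^*\cU_2^*/\cC)\le\Lambda/\beta$. By Claim~\ref{claim:masks}, $z(\cC)\le6\Lambda$.

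Lemma~\ref{lem:spread} gives $\codim(\cU_3^*\cV_3^*)\le3\Lambda$. Hence, by~\eqref{eq:support},
\[
\dim(\cC\cD\cU_3^*\cV_3^*)\ge N-13\Lambda\ge\Lambda.
\]
On the other hand, $\cC\cU_3^*\subseteq\cQ\cQ\cU_2^*$. Three absorptions followed by~\eqref{eq:triple1} give
\begin{align*}
\dim(\cC\cD\cU_3^*\cV_3^*)
&\le\theta\dim(\cC\cD\cU_3^*)\\
&\le\theta\dim(\cD\cQ\cQ\cU_2^*)\\
&\le\theta^3\dim(\cD\cU_2^*)\le\theta^3\beta m.
\end{align*}
It follows that $\Lambda^4\le8\alpha^3\beta^4m^4=8K^3L^4m^{11}/(t\Lambda)^7$, and so
\[
m^{11}\ge\frac{t^7K^8L^7}{8\cdot14^{11}}\ge\frac{K^8L^7M^7}{8\cdot9^7\cdot14^{11}}.
\]
The theorem follows because $8\cdot9^7<5^{11}$.
\end{proof}

\subsection{Two Inner Blocks}

We need two more lemmas. The first expresses all elements of a code through a few of them, with a common denominator. The denominator may depend on the set of coordinates under consideration, but the chosen elements do not.

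\begin{lemma}
\label{lem:cover}
Let $\cH,\cQ\subseteq\F^N$ be subspaces, and let $r$ be a positive integer. There is a subspace $\cG\subseteq\cQ$ with $\dim\cG\le r$ and the following property. For every $\Omega\subseteq[N]$ such that
\[
\dim(\cH\cG)|_\Omega<r\dim\cH|_\Omega,
\]
there is $f\in\cH$ with $f|_\Omega\ne0$ and $(f\cQ)|_\Omega\subseteq(\cH\cG)|_\Omega$.
\end{lemma}

\begin{proof}
We choose $q_1,\ldots,q_r\in\cQ$ in turn. Given $q_1,\ldots,q_{s-1}$, multiplication by $q\in\cQ$ defines a linear map
\[
\phi^{s,\Omega}_q:\cH|_\Omega\to\F^\Omega\big/(\cH q_1+\cdots+\cH q_{s-1})|_\Omega,
\]
which depends linearly on $q$. For each $\Omega$, its rank is maximal on a nonempty Zariski-open subset of $\cQ$. There are finitely many $\Omega$ and $\F$ is infinite, so we can choose $q_s$ to maximize the rank for all $\Omega$ at once. Let $\cG$ be the span of $q_1,\ldots,q_r$.

Fix $\Omega$ as in the statement. The ranks of the $r$ maps $\phi^{s,\Omega}_{q_s}$ add up to $\dim(\cH\cG)|_\Omega$. Hence one of them, say $\phi=\phi^{s,\Omega}_{q_s}$, has a nonzero kernel element $x=f|_\Omega$ with $f\in\cH$. It suffices to show that $\psi(x)$ lies in the image of $\phi$ for every $\psi=\phi^{s,\Omega}_q$.

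Suppose that this fails for some $q$. Choose $x_1,\ldots,x_e$ whose images under $\phi$ form a basis of its image. The vectors
\[
(\phi+\lambda\psi)(x_1),\ \ldots,\ (\phi+\lambda\psi)(x_e),\ \psi(x)
\]
are independent for $\lambda=0$, and therefore for some $\lambda\ne0$. Since $(\phi+\lambda\psi)(x)=\lambda\psi(x)$, the map $\phi+\lambda\psi$ has rank greater than $e$. This contradicts the choice of $q_s$.
\end{proof}

The second lemma shows that the zeros of such denominators do no harm.

\begin{lemma}
\label{lem:peel}
Let $\cW,\cY\subseteq\F^N$ be subspaces, and let $\Sigma\subseteq[N]$. Suppose that for every nonempty $\Omega\subseteq\Sigma$ there is $f\in\F^N$ with $f|_\Omega\ne0$ and $(f\cW)|_\Omega\subseteq\cY|_\Omega$. Then $\dim\cW|_\Sigma\le\dim\cY|_\Sigma$.
\end{lemma}

\begin{proof}
We use induction on $|\Sigma|$, starting from the empty set. Take $f$ for $\Omega=\Sigma$. Split $\Sigma$ into the set $\Sigma_0$ where $f$ vanishes and its nonempty complement $\Sigma_1$. The space $(f\cW)|_\Sigma$ has dimension $\dim\cW|_{\Sigma_1}$ and lies in the kernel of the projection $\cY|_\Sigma\to\cY|_{\Sigma_0}$. By the induction hypothesis for $\Sigma_0$,
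\[
\dim\cY|_\Sigma\ge\dim\cW|_{\Sigma_1}+\dim\cW|_{\Sigma_0}\ge\dim\cW|_\Sigma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We work in the algebra $\F^N[\eps]/(\eps^2)$ and write its elements as $x=\bar x+\eps x'$, where $\bar x,x'\in\F^N$. Thus,
\[
\overline{xy}=\bar x\bar y,\qquad(xy)'=\bar xy'+x'\bar y.
\]
For a subspace $\cS$, let $\bar\cS$ and $\cS'$ be its images under $x\mapsto\bar x$ and $x\mapsto x'$. Let $\cS^i$ be the product of $i$ copies of $\cS$, where $\cS^0$ is spanned by the identity. Define
\begin{align*}
\cU&=\spn\{a_{k1}-\eps a_{k2}:k\in[K]\},\\
\cV&=\spn\{b_{2\ell}+\eps b_{1\ell}:\ell\in[L]\}.
\end{align*}
The map $x\mapsto\bar x$ is injective on each of these spaces, and $\dim\cU=K$. By~\eqref{eq:dual}, $\cU\cV\subseteq\cX+\eps\cX$, so $\dim(\cU\cV)\le2m$.

Fix a real number $\kappa>2m/K$. By Lemma~\ref{lem:linear}, $\kappa>2$. Lemma~\ref{lem:absorb} gives $\cP\subseteq\cU$ that absorbs $\cV$ at cost $\kappa$, with $\dim(\cU/\cP)<K$. Thus $p=\dim\cP$ is positive, and
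\begin{equation}
\label{eq:growth}
\dim(\bar\cP\bar\cV^i)\le\dim(\cP\cV^i)\le\kappa^ip\qquad(i\ge0).
\end{equation}
Let $\cW=\bar\cP\cV'$ and $\Sigma=[N]\setminus Z(\bar\cP)$. The space $\cW$ is supported on $\Sigma$. Since $\bar\cP\subseteq\cA_{\{1\}}$ has dimension $p$ and $\cV'=\cB_{\{1\}}$, condition~\eqref{eq:decode} gives
\begin{equation}
\label{eq:W}
\dim\cW|_\Sigma=pL.
\end{equation}

We next choose the elements through which $\bar\cV$ will be expressed. Put $r=\lfloor\kappa K^{1/d}\rfloor+1$, so that $r\le\frac32\kappa K^{1/d}$. By~\eqref{eq:support} and~\eqref{eq:growth},
\begin{equation}
\label{eq:power}
\dim\bar\cV^d|_\Sigma\le\kappa^dK<r^d.
\end{equation}
Let $\cH_0$ be spanned by the identity. For $i=1,\ldots,d$, apply Lemma~\ref{lem:cover} to $\bar\cH_{i-1}$, $\bar\cV$, and $r$. The resulting space has the form $\bar\cG_i$, where $\cG_i\subseteq\cV$ and $\dim\cG_i\le r$. Set $\cH_i=\cH_{i-1}\cG_i\subseteq\cV^i$.

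Let $\cG=\cG_1+\cdots+\cG_d$, which has dimension at most $dr$. We have $\cH_0'=0$, and the product rule gives
\begin{equation}
\label{eq:leibniz}
\cH_i'\subseteq\bar\cV^{i-1}\cG'\qquad(1\le i\le d).
\end{equation}
Define
\[
\cY=\sum_{i=1}^d\Bigl((\cP\cV^i)'+\bar\cP\bar\cV^{i-1}\cG'\Bigr).
\]
By~\eqref{eq:growth} and $\kappa>2$,
\begin{equation}
\label{eq:Y}
\begin{aligned}
\dim\cY&\le p\sum_{i=1}^d\kappa^{i-1}(\kappa+dr)\le2p\kappa^{d-1}(\kappa+dr)\\
&\le(3d+2)\,p\,\kappa^dK^{1/d}.
\end{aligned}
\end{equation}

\begin{claim}
\label{claim:derivative}
For every nonempty $\Omega\subseteq\Sigma$, there is $f\in\F^N$ with $f|_\Omega\ne0$ and $(f\cW)|_\Omega\subseteq\cY|_\Omega$.
\end{claim}

\begin{proof}
We have $\dim\bar\cH_0|_\Omega=1$, while $\dim\bar\cH_d|_\Omega<r^d$ by~\eqref{eq:power}. Hence $\dim\bar\cH_i|_\Omega<r\dim\bar\cH_{i-1}|_\Omega$ for some $i\in[d]$. By the choice of $\cG_i$, there is $h\in\cH_{i-1}$ with $\bar h|_\Omega\ne0$ and $(\bar h\bar\cV)|_\Omega\subseteq\bar\cH_i|_\Omega$.

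Let $u\in\cP$ and $v\in\cV$. Choose $g\in\cH_i$ such that $\bar h\bar v=\bar g$ on $\Omega$. The element $x=u(hv-g)$ belongs to $\cP\cV^i$, and
\[
x'=u'(\bar h\bar v-\bar g)+\bar u(\bar hv'+h'\bar v-g').
\]
The first term vanishes on $\Omega$, so
\[
\bar h\,\bar uv'=x'-\bar u\bar vh'+\bar ug'\qquad\text{on }\Omega.
\]
Here $x'\in(\cP\cV^i)'$. By~\eqref{eq:leibniz} and $\cH_0'=0$, the other two terms on the right lie in $\bar\cP\bar\cV^{i-1}\cG'$. The vectors $\bar uv'$ span $\cW$, so $f=\bar h$ has the required properties.
\end{proof}

Lemma~\ref{lem:peel} and Claim~\ref{claim:derivative} give $\dim\cW|_\Sigma\le\dim\cY$. Since $3d+2\le3^d$ for $d\ge2$, it follows from~\eqref{eq:W} and~\eqref{eq:Y} that
\[
L\le(3\kappa)^dK^{1/d}.
\]
Letting $\kappa$ decrease to $2m/K$, we conclude that $m\ge\frac16K^{1-1/d^2}L^{1/d}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{MH}
O.~Makkonen and C.~Hollanti, ``General framework for linear secure distributed matrix multiplication with Byzantine servers,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, no.~6, 2024.

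\bibitem{BDT}
J.~Byrne, R.~G.~L. D'Oliveira, and M.~Tait, ``Improved degree tables for secure distributed matrix multiplication,'' arXiv:2609.06789, 2026.

\bibitem{BD}
R.~W. Brockett and D.~Dobkin, ``On the number of multiplications required for matrix multiplication,'' \emph{SIAM J. Comput.}, vol.~5, no.~4, 1976.

\bibitem{CT}
W.-T. Chang and R.~Tandon, ``On the capacity of secure distributed matrix multiplication,'' in \emph{Proc. IEEE GLOBECOM}, 2018.

\bibitem{GASP}
R.~G.~L. D'Oliveira, S.~El~Rouayheb, and D.~Karpuk, ``GASP codes for secure distributed matrix multiplication,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~7, 2020.

\bibitem{DT}
R.~G.~L. D'Oliveira, S.~El~Rouayheb, D.~Heinlein, and D.~Karpuk, ``Degree tables for secure distributed matrix multiplication,'' \emph{IEEE J. Sel. Areas Inf. Theory}, vol.~2, no.~3, 2021.

\bibitem{CAT}
C.~Hofmeister, R.~Bitar, and A.~Wachter-Zeh, ``CAT and DOG: Improved codes for private distributed matrix multiplication,'' arXiv:2501.12371, 2025.

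\bibitem{Grid}
C.~Hofmeister, R.~Tajeddine, A.~Wachter-Zeh, and R.~Bitar, ``On the extension of private distributed matrix multiplication schemes to the grid partition,'' arXiv:2601.17834, 2026.

\bibitem{FT}
R.~G.~L. D'Oliveira, G.~Gaggero, A.~Jaramillo Gil, H.~H. L\'opez, C.~Mart\'inez-Reyes, and D.~Vaghasiya, ``Function tables for secure distributed matrix multiplication,'' arXiv:2609.08154, 2026.

\bibitem{YMA}
Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Straggler mitigation in distributed matrix multiplication: Fundamental limits and optimal coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~3, 2020.

\bibitem{YA}
Q.~Yu and A.~S. Avestimehr, ``Entangled polynomial codes for secure, private, and batch distributed matrix multiplication: Breaking the `cubic' barrier,'' in \emph{Proc. IEEE ISIT}, 2020.

\bibitem{HK}
J.~E. Hopcroft and L.~R. Kerr, ``On minimizing the number of multiplications necessary for matrix multiplication,'' \emph{SIAM J. Appl. Math.}, vol.~20, no.~1, 1971.

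\bibitem{Cop}
D.~Coppersmith, ``Rapid multiplication of rectangular matrices,'' \emph{SIAM J. Comput.}, vol.~11, no.~3, 1982.

\bibitem{Thin}
``Optimal bilinear complexity for thin rectangular matrix multiplication,'' arXiv:2612.07975, 2026.

\bibitem{Bla}
M.~Bl\"aser, ``Lower bounds for the multiplicative complexity of matrix multiplication,'' \emph{Comput. Complexity}, vol.~8, 1999.

\bibitem{Lan}
J.~M. Landsberg, ``New lower bounds for the rank of matrix multiplication,'' \emph{SIAM J. Comput.}, vol.~43, no.~1, 2014.

\bibitem{CHL}
A.~Conner, A.~Harper, and J.~M. Landsberg, ``New lower bounds for matrix multiplication and $\det_3$,'' \emph{Forum Math. Pi}, vol.~11, 2023.

\bibitem{Yang}
J.~Yang, ``New lower bounds on tensor rank of $(n,2,m)$ matrix multiplication with GPT-6,'' arXiv:2609.14393, 2026.

\bibitem{TPSR}
A.~Tsyganov, U.~Parkina, S.~Samsonov, and M.~Rakhuba, ``A lower bound for $\langle3,2,m\rangle$ matrix multiplication,'' arXiv:2609.22054, 2026.

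\bibitem{AMS}
N.~Alon, A.~Moitra, and B.~Sudakov, ``Nearly complete graphs decomposable into large induced matchings and their applications,'' \emph{J. Eur. Math. Soc.}, vol.~15, no.~5, 2013.

\bibitem{Pet}
G.~Petridis, ``New proofs of Pl\"unnecke-type estimates for product sets in groups,'' \emph{Combinatorica}, vol.~32, no.~6, 2012.

\bibitem{Lec}
C.~Lecouvey, ``Pl\"unnecke and Kneser type theorems for dimension estimates,'' \emph{Combinatorica}, vol.~34, no.~3, 2014.

\bibitem{TV}
T.~Tao and V.~Vu, \emph{Additive Combinatorics}. Cambridge University Press, 2006.

\bibitem{Fla}
H.~Flanders, ``On spaces of linear transformations with bounded rank,'' \emph{J. London Math. Soc.}, vol.~37, 1962.

\bibitem{Win}
S.~Winograd, ``A new algorithm for inner product,'' \emph{IEEE Trans. Comput.}, vol.~C-17, no.~7, 1968.

\end{thebibliography}

\end{document}
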